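# KPZ universality for the heat equation driven by fractional noise with Hurst parameter $H<3/8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional heat equation with a multiplicative Gaussian noise of strength $\beta$, which is regular in space and fractional in time with Hurst parameter $H<3/8$. We couple its Feynman–Kac solution with the solution of the heat equation driven by a space–time white noise of strength $\sigma\beta^2$, where $\sigma$ is explicit. Up to a linear function of time, the logarithms of the two solutions agree within $\beta^\delta$ until time $\beta^{-8-\delta}$, with high probability. Hence the free energy converges to the KPZ equation at time $\beta^{-8}$. In a polynomial range of larger times it converges to the directed landscape and has Tracy–Widom fluctuations. The proof combines Malliavin calculus with an induction on time scales.

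## 1. Introduction

This paper concerns the stochastic heat equation on the real line
$$\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\beta u\,\frac{\partial W}{\partial t}(t,x),\qquad u(0,x)=u_0(x).\tag{1.1}$$
Here $\beta>0$ is small, and $W$ is a fractional Brownian motion in time, with Hurst parameter $H<1/2$ and a regular stationary spatial covariance $Q$ (see Section 2). The Feynman–Kac formula
$$u(t,x)=E^B\Big[u_0(B^x_t)\exp\Big(\beta\int_0^tW(ds,B^x_{t-s})\Big)\Big]=\int_{\mathbb R}u_0(y)Z_{0,t}(y,x)\,dy\tag{1.2}$$
was established by Hu, Lu and Nualart [13] for $H>1/4$, and by Chen, Hu, Kalbasi and Nualart [4] for all $H>0$. Our aim is to find the law of this solution at large times.

Let $\mathcal Z$ be the fundamental solution of the Itô equation
$$\frac{\partial v}{\partial t}=\frac12\frac{\partial^2v}{\partial x^2}+\sigma\beta^2\,v\,\zeta,\tag{1.3}$$
where $\zeta$ is a space–time white noise and
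$$\sigma^2=\frac{16^{H}}{4\pi^2}\,\Gamma(2H+1)^2\sin^2(\pi H)\,\Gamma(\tfrac32-2H)\,\Gamma(\tfrac12+2H)\int_{\mathbb R}|k|^{2-8H}\hat Q(k)^2\,dk .\tag{1.4}$$
When $\hat Q(0)>0$, this integral is finite exactly for $H<3/8$. For every such $H$, our main result (Theorem 6.1) gives an exponent $\delta>0$, constants $c_\beta$ and a coupling of $W$ with $\zeta$ such that, with probability at least $1-\beta^\delta$,
$$\big|\log Z_{s,t}(y,x)-c_\beta(t-s)-\log\mathcal Z_{s,t}(y,x)\big|\le\beta^\delta\tag{1.5}$$
simultaneously for $|s|,|t|\le\beta^{-8-\delta}$, $t-s\ge\beta^{-8+\delta}$ and $|x|,|y|\le\beta^{-4-\delta}$.

The natural time scale of (1.3) is $\beta^{-8}$, so (1.5) reaches into the long-time regime of the KPZ equation. For instance, if $\beta\to0$ and $\beta^{-8}\ll t\le\beta^{-8-\delta/2}$, then
$$\frac{\log\big(\sqrt t\,Z_{0,t}(0,0)\big)-\big(c_\beta-\sigma^4\beta^8/24\big)t}{(\sigma^4\beta^8t/2)^{1/3}}\tag{1.6}$$
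converges in law to the GUE Tracy–Widom distribution. The whole four-parameter field converges to the directed landscape.

The value $3/8$ is known from the solvability theory. For noise that is white in space, Hu and Nualart [14] showed that each chaos of the Skorohod solution is finite when $3/8<H<1/2$, and X. Chen [6] proved solvability in that range. Our theorem describes what happens below this threshold (see Remark 7.2). The spectral density of the noise vanishes at time frequency zero, and the term of order $\beta$ in (1.2) is negligible at time $\beta^{-8}$. The term of order $\beta^2$ takes over and produces a new white noise.

This mechanism, called variance blowup, is due to Hairer [11] and to Gerencsér and Toninelli [10]. The closest result to ours is in [11]. It gives convergence in law to the KPZ equation on the circle when the noise is the spatial derivative of a mollified white noise. See also [21] and [7]. In these heat and KPZ equations the noise has finite range in time, and the limits concern bounded macroscopic times. Hairer also treats ordinary differential equations driven by fractional Brownian motion with $H\le1/4$.

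Weak KPZ universality for short-range noise goes back to [2, 12]. For $H>1/2$, polymers converge instead to equations with fractional noise; see [9] and its references. Tracy–Widom limits in a polynomial window beyond the KPZ crossover were obtained for lattice polymers with independent weights by Krishnan and Quastel [16] and Ransford [23]. Correlations in time destroy Galilean invariance, and their effect on the universality class has been debated in physics [17, 24]. We know of no earlier Tracy–Widom limit for a heat equation whose noise has long memory in time.

There are two main obstacles. First, the solution is not Markovian, and the self-interaction of the path in (1.2) has to be renormalized over times as long as $\beta^{-8}$. We control it by an induction with finitely many steps. At each step a Gaussian decoupling inequality [5] gives a rough bound, and the Poincaré inequality improves it. The use of the Poincaré inequality, with the mean treated separately, follows an idea from singular SPDEs [15].

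Second, the new white noise must be constructed from $W$ with a polynomial error. The Malliavin derivative of $Z$ satisfies a continuity equation, which lets us identify the leading fluctuation with the square of a stationary Gaussian field. We couple this square with white noise on each time block. The positivity of the kernels then carries the comparison to long times.

We do not optimize $\delta$. The case $H\ge3/8$ and the limit $t\to\infty$ at fixed $\beta$ are not treated.

Section 2 collects the assumptions and tools. Section 3 studies the kernel $Z$ and its Malliavin derivative, and Section 4 carries out the induction. The white noise is constructed in Section 5. Section 6 proves (1.5), and Section 7 derives the limit theorems. The Appendix contains a quantitative central limit theorem.

## 2. Preliminaries

Throughout, $0<H<3/8$ and
$$\alpha=H/3,\qquad \eta=1-8\alpha>0,\qquad b(t)=\beta t^\alpha,\qquad a(t)=b(t)+\beta^2t^{1/4}.$$
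Note that $b(t)\le\beta^\eta$ for $t\le\beta^{-8}$. The field $W$ is centered Gaussian on $\mathbb R^2$, with covariance $\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})Q(x-y)$. We assume:

**(Q)** $Q(x)=\frac1{2\pi}\int e^{ikx}\hat Q(k)dk$, where $\hat Q$ is even, Lipschitz, not identically zero, and $0\le\hat Q(k)\le C(1+k^2)^{-3}$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $|\cdot|_q$ for Lebesgue norms. Set $\|\varphi\|_Q^2=\frac1{2\pi}\int|\hat\varphi|^2\hat Q$, so that $\|\varphi\|_Q\le C\min(|\varphi|_1,|\varphi|_2)$. The noise $\partial_tW$ defines an isonormal process $W(f)$ on the Hilbert space $\mathcal H$ with norm
$$\|f\|_{\mathcal H}^2=\frac1{4\pi^2}\iint|\hat f|^2S\,d\tau dk=\frac{H(1-2H)}2\iint\frac{\|f(r)-f(r')\|_Q^2}{|r-r'|^{2-2H}}\,dr\,dr'.\tag{2.1}$$
Here $S(\tau,k)=\Gamma(2H+1)\sin(\pi H)|\tau|^{1-2H}\hat Q(k)$.

For $\theta\ge1$, let $\|f\|^2_{\theta,-}$ and $\|f\|^2_{\theta,+}$ be the parts of the first integral over $|\tau|\le1/\theta$ and $|\tau|>1/\theta$. For $|\tau|\le1/\theta$ we have $\int_\theta^\infty|e^{i\tau r}-1|^2r^{2H-2}dr\ge C^{-1}|\tau|^{1-2H}$. Therefore
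$$\|f\|_{\theta,-}^2\le C\iint_{|r-r'|\ge\theta}\frac{\|f(r)-f(r')\|_Q^2}{|r-r'|^{2-2H}}\,dr\,dr'.\tag{2.2}$$

Let $D$ be the Malliavin derivative [20]. We use the Gaussian Poincaré inequality [22]
$$\|F-EF\|_q\le C_q\big\|\,\|DF\|_{\mathcal H}\big\|_q,\qquad q\ge2,\tag{2.3}$$
and its conditional version, in which only part of the noise is integrated out.

**Lemma 2.1.** *Let $I_1,\dots,I_n$ be time intervals with disjoint interiors. Suppose $F_j$ is measurable with respect to the variables $W(f)$ with $f$ supported in $I_j\times\mathbb R$. Then $\|F_1\cdots F_n\|_q\le\prod_j\|F_j\|_{2q}$.*

*Proof.* If $f_j$ is supported in $I_j\times\mathbb R$, then for almost every $(r,r')$ at most two of the differences $f_j(r)-f_j(r')$ are nonzero. By (2.1), $\|\sum f_j\|_{\mathcal H}^2\le2\sum\|f_j\|_{\mathcal H}^2$.

Theorem 1 of [5] states the following. If the covariance of a centered Gaussian vector $(X_1,\dots,X_n)$ is at most $p$ times its block diagonal part, then $E\prod g_j(X_j)\le\prod\|g_j(X_j)\|_p$ for all $g_j\ge0$. Apply this with $p=2$ to the conditional expectations of $|F_j|^q$ given finitely many coordinates, and use Fatou's lemma. ∎

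We also use the Mandelbrot–Van Ness representation [18]. There is a Wiener process $w$ on $\mathbb R$, with spatial covariance $Q$, such that $W(f)=\int\langle\mathcal Df(r),dw_r\rangle$, where $\mathcal D$ is a right-sided fractional derivative of order $\frac12-H$. If $f$ is supported in $[s,t]\times\mathbb R$, then $\mathcal Df(r)=0$ for $r>t$, and
$$\mathcal Df(r)=-C_H\int_s^tf(r')(r'-r)^{H-3/2}dr'\qquad\text{for }r<s.\tag{2.4}$$

Let $p_t$ be the heat kernel. The gradient of the solution of the additive equation is the stationary Gaussian field
$$\psi(r,z)=W\big(\mathbf 1_{\{\cdot<r\}}\,p'_{r-\cdot}(z-\cdot)\big).$$
We have $\iint\varphi\psi=W(\mathcal U\varphi)$, where $\widehat{\mathcal U\varphi}=-ik\hat\varphi/(k^2/2-i\tau)$. The spectral density of $\psi$ is
$$\Sigma(\tau,k)=\frac{k^2S(\tau,k)}{\tau^2+k^4/4}.$$
By scaling, $\int\Sigma^pd\tau=C|k|^{2-4Hp}\hat Q(k)^p$. So $\Sigma\in L^p$ for $1\le p<3/(4H)$, a range which contains some $p>2$. Moreover, $\Sigma\le C|\tau|^{-2H}$ and $\int\Sigma^2dk\le C|\tau|^{1/2-4H}$. It follows that
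$$\|\mathcal U\varphi\|_{\mathcal H}\le C|\varphi|_1,\qquad\|\mathcal U\varphi\|_{\theta,+}\le C\theta^H|\varphi|_2,\qquad|\Sigma\mathbf 1_{|\tau|\le1/\theta}|_2\le C\theta^{-3\eta/4}.\tag{2.5}$$
A beta integral shows that the constant (1.4) equals $\frac1{8\pi^2}|\Sigma|_2^2$. Define
$$V(\varphi)=\frac12\iint\varphi\,(\psi^2-E\psi^2).$$
Then $DV(\varphi)=\mathcal U(\varphi\psi)$ and $\|V(\varphi)\|_2\le\sigma|\varphi|_2$. By hypercontractivity, $\|V(\varphi)\|_q\le C_q|\varphi|_2$.

Kernels are composed in chronological order: $(KK')(y,x)=\int K(y,z)K'(z,x)dz$. We put $P_t(y,x)=p_t(x-y)$. A family $K_{s,t}$ has the *flow property* if $K_{s,r}K_{r,t}=K_{s,t}$. Two conventions will be used constantly.

- $X=O(m)$ means that, for every $q\ge2$, we have $\|X\|_q\le C_qm$ for all small enough $\beta$.
- $\bar p_t=p_{\kappa t}$, where $\kappa\ge1$ may increase from line to line but does not depend on $\beta$ or $q$. In a bound for a kernel, $\bar p_t$ is evaluated at $x-y$.

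Finally, we recall some facts on the kernel $\mathcal Z$ of (1.3), writing $\nu=\sigma\beta^2$; see [1]. It is continuous and strictly positive, and almost surely the flow property holds for all values of the arguments. It satisfies
$$\mathcal Z_{s,t}(y,x)=p_{t-s}(x-y)+\nu\int_s^t\!\!\int\mathcal Z_{s,r}(y,z)\,p_{t-r}(x-z)\,\zeta(dr,dz).\tag{2.6}$$
The law of the field $\mathcal Z/P$ is invariant under space–time translations and under the shears $(r,z)\mapsto(r,z+mr)$. The chaos expansion and hypercontractivity give
$$\mathcal Z_{s,t}/P_{t-s}-1=O\big(\nu(t-s)^{1/4}\big)\qquad\text{for }\nu^4(t-s)\le C.\tag{2.7}$$

## 3. The Feynman–Kac kernel

Let $B$ be a Brownian bridge from $(s,y)$ to $(t,x)$, and put $g_B(r)=\mathbf 1_{[s,t]}(r)\delta_{B_r}$. The nonlinear integral of [13] along $B$ is $W(g_B)$. Thus the kernel in (1.2) is
$$Z_{s,t}(y,x)=p_{t-s}(x-y)\,E^B\exp(\beta W(g_B)).\tag{3.1}$$
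It has the flow property, and its law is invariant under translations and under spatial reflection. Put $Z^{(1)}_{s,t}=P_{t-s}E^BW(g_B)$ and $\phi(t)=t^H(1+\sqrt t)$.

**Lemma 3.1.** *If $\beta\phi(t)\le2$, then $Z_{0,t}-P_t=O(\beta\phi(t)\bar p_t)$ and*
$$\partial_xZ^{(1)}_{0,t}=O\big(\phi(t)(1+t^{-1/2})\bar p_t\big),\qquad\partial_x\big(Z_{0,t}-P_t-\beta Z^{(1)}_{0,t}\big)=O\big(\beta^2\phi(t)^2(1+t^{-1/2})\bar p_t\big).$$
*For arbitrary $t$ the same bounds hold with constants depending on $\beta\phi(t)$.*

*Proof.* Write $B_r=y+\frac rt(x-y)+\sqrt t\,\mathsf b_{r/t}$, with $\mathsf b$ a standard bridge. Choose $\gamma_0<1/2$ with $\gamma_0(1-H)>\frac12-H$, and set $Y=1+|x-y|/\sqrt t+\|\mathsf b\|_{C^{\gamma_0}}$. By (Q),
$$\|\delta_z-\delta_{z'}\|_Q+\|\delta'_z-\delta'_{z'}\|_Q\le C|z-z'|^{1-H}.$$
Since $\partial_xg_B(r)=-\frac rt\delta'_{B_r}$, formula (2.1) yields
$$\|g_B\|_{\mathcal H}+\|\partial_xg_B\|_{\mathcal H}\le C\phi(t)Y^{1-H}.$$
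Given $B$, the variables $X=\beta W(g_B)$ and $X'=\beta W(\partial_xg_B)$ are Gaussian. Hence $e^X-1$, $X$ and $X'$ have $L^q$ norms at most $C\beta\phi(t)e^{CY^{2-2H}}$. Similarly, $e^X-1-X$ and $(e^X-1)X'$ have $L^q$ norms at most $C\beta^2\phi(t)^2e^{CY^{2-2H}}$.

As $2-2H<2$, Fernique's theorem gives $E^Be^{CY^{2-2H}}\le C'e^{(x-y)^2/8t}$. The claims follow from Minkowski's inequality and $|p_t'|\le Ct^{-1/2}p_{2t}$. ∎

The next lemma shows that the flow property turns a bound on size into a bound on increments.

**Lemma 3.2.** *Let $K$ have the flow property, and let $e(t)=\epsilon_1t^\alpha+\epsilon_2t^{1/4}$ with $e(t_1)\le C$. Assume that*
$$R_{s,t}:=K_{s,t}-P_{t-s}=O\big(e(t-s)\bar p_{t-s}\big)\qquad\text{for }t-s\le t_1.$$
*If $t-s,\,t'-s\le t_1$ and $\rho:=|t-t'|+|x-x'|^2\le(t-s)/2$, then*
$$R_{s,t'}(y,x')-R_{s,t}(y,x)=O\big(e(\rho)\,\bar p_{t-s}(x-y)\big).$$
*The same holds for increments in $(s,y)$.*

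*Proof.* Take $s=0$. Set $\theta_j=2^{-j}t$ and $s_j=t-\theta_j$, and choose $n$ with $2\rho\le\theta_n<4\rho$. Telescoping gives
$$R_{0,t'}=K_{0,s_n}R_{s_n,t'}+\sum_{j=1}^nK_{0,s_{j-1}}R_{s_{j-1},s_j}P_{t'-s_j},$$
and likewise with $t$ in place of $t'$. In both cases the first term is $O(e(\rho)\bar p_t)$, by Hölder's inequality. In the sum we use
$$|p_{t'-s_j}(x'-z)-p_{t-s_j}(x-z)|\le C(\rho/\theta_j)^{1/2}\,\bar p_{\theta_j}(x-z).$$
It remains to note that $\sum_{j\le n}e(\theta_j)(\rho/\theta_j)^{1/2}\le Ce(\rho)$. The proof for $(s,y)$ is symmetric. ∎

By these two lemmas and Kolmogorov's criterion, $Z$ has a continuous version, which we use from now on.

For a constant $c$, put $A_{s,t}=e^{-c(t-s)}Z_{s,t}$. Fix $t,y,x$ and write
$$F(r,z)=A_{0,r}(y,z),\qquad G(r,z)=A_{r,t}(z,x),\qquad f=FG,\qquad J=G\,\partial_zF.$$
We set $f=J=0$ for $r\notin(0,t)$. Let $F_0,G_0,f_0$ be the same objects with $P$ in place of $A$. Differentiating (3.1) and conditioning on $B_r$, we get
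$$DA_{0,t}(y,x)=\beta f.\tag{3.2}$$
Moreover, in the sense of distributions,
$$\big(-\partial_r-\tfrac12\partial_z^2\big)f=-\partial_zJ+A_{0,t}(y,x)\big(\delta_{(t,x)}-\delta_{(0,y)}\big).\tag{3.3}$$
To see this, mollify the noise in time. Then $F$ and $G$ solve the forward and backward equations with the same potential, which cancels in the product rule. Mollification is a contraction of $\mathcal H$ converging strongly to the identity. Hence the kernels and their spatial derivatives converge in $L^q(\Omega)$, with the bounds of Lemma 3.1, and (3.3) passes to the limit.

In the rest of this section we assume the following rough bound, for some $1\le t_1\le\beta^{-8}$.

**(H)** $|c|\le C\beta$, and $A_{0,t}-P_t=O\big([b(t)+(t/t_1)^{1/4}]\,\bar p_t\big)$ for $t\le t_1$.

Let $r,r'\le t_1$ with $|r-r'|\le r/2$, and put $\rho=|r-r'|+|z-z'|^2$. By Lemma 3.2,
$$F(r',z')-F(r,z)=O\Big(\big[b(\rho)+(\rho/r)^{1/4}\big]\big[\bar p_r(z-y)+\bar p_r(z'-y)\big]\Big).\tag{3.4}$$
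For $\rho>r/2$ this bound is trivial. There is a symmetric bound for $G$.

**Lemma 3.3.** *Assume* (H). *Then $\partial_zF=O(r^{-1/2}\bar p_r)$ for $r\le2$, and*
$$\partial_zF=O\big((\beta+r^{-1/4})\bar p_r\big)\qquad\text{for }1\le r\le t_1.\tag{3.5}$$
*Suppose in addition that $A_{0,t}-P_t=O(\lambda\bar p_t)$ for $t\le\ell$, where $\ell\le t_1$ and $\beta^{1/2}\le\lambda\le1$. Then*
$$\partial_zF-\beta\psi F_0=O\big((\beta\lambda^{3/16}+r^{-1/4})\bar p_r\big)\qquad\text{for }1\le r\le\ell.\tag{3.6}$$

*Proof.* The first claim follows from Lemma 3.1. Let $1\le\theta\le\beta^{-1/4}$ and $r\ge2\theta$, so that $\phi(\theta)\le2\theta$. By the flow property and Lemma 3.1,
$$e^{c\theta}\partial_zF(r,z)=I_1+I_2+O(\beta^2\theta^2\bar p_r),$$
where
$$I_1=\int F(r-\theta,z')\,p'_\theta(z-z')\,dz',\qquad I_2=\beta\int F(r-\theta,z')\,\partial_zZ^{(1)}_{r-\theta,r}(z',z)\,dz'.$$
Since $\int p_\theta'=0$, we may subtract $F(r-\theta,z)$ in $I_1$. Then (3.4) and $\alpha<1/8$ give $I_1=O((\beta\theta^{-3/8}+r^{-1/4})\bar p_r)$. Also $I_2=O(\beta\theta\bar p_r)$. Taking $\theta=1$ proves (3.5).

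For (3.6), take $\theta=\lambda^{-1/2}$. If $r\le2\theta$, then $\beta\le Cr^{-1/4}$ and (3.5) suffices. Otherwise, replace $F(r-\theta,z')$ in $I_2$ by $F_0(r,z)$. The error is $O(\beta\theta(\lambda+\sqrt{\theta/r})\bar p_r)$. What remains is $\beta F_0(r,z)$ times
$$\int\partial_zZ^{(1)}_{r-\theta,r}(z',z)\,dz'=\psi(r,z)-\big(p_\theta*\psi(r-\theta,\cdot)\big)(z).$$
The last term is Gaussian with variance $C\iint e^{-\theta k^2}\Sigma\le C\theta^{2H-3/2}\le C\theta^{-3/4}$. Finally, $e^{-c\theta}=1+O(\beta\theta)$ and $\beta\theta^2\le\lambda$. Adding the errors gives (3.6). ∎

We shall need to integrate over the endpoints. Let $\mu(dy,dx)$ be a finite signed measure. For any object $X$ depending on $(y,x)$, put $X_\mu=\int X\,d\mu$. Set
$$\bar f_\mu(r,z)=\mathbf 1_{(0,t)}(r)\int\bar p_r(z-y)\bar p_{t-r}(x-z)\,d|\mu|,\qquad m_\mu=\int\bar p_t(x-y)\,d|\mu|.$$
Let $d=d(r)=\min(r,t-r)$ on $(0,t)$, and $d=0$ elsewhere. Then $|\bar f_\mu(r)|_1=m_\mu$ and $|\bar f_\mu(r)|_2\le Cd^{-1/4}m_\mu$. For $t\ge1$ it follows that
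$$|\bar f_\mu|_2\le Ct^{1/4}m_\mu,\qquad|\mathbf 1_{r>1}r^{-1/4}\bar f_\mu|_2\le Ct^\alpha m_\mu.\tag{3.7}$$
Under (H), we have $f_\mu=O(\bar f_\mu)$ pointwise. Since $\min(1,d^{-1/4})\le d^{-2\alpha}$, this gives
$$\|f_\mu(r)\|_Q=O(d^{-2\alpha}m_\mu).\tag{3.8}$$

**Lemma 3.4.** *Assume* (H), *and let $1\le t\le t_1$ and $\theta\ge1$. Then*
$$\|f_\mu\|_{\theta,-}=O\big(\beta\theta^{-\eta/2}|\bar f_\mu|_2+t^\alpha m_\mu\big),\tag{3.9}$$
$$\|f_\mu-\mathcal U(\mathbf 1_{r>1}J_\mu)\|_{\theta,+}=O(\theta^Hm_\mu).\tag{3.10}$$

*Proof.* We use (2.2) and Minkowski's inequality. By symmetry we may assume $d(r)\ge d(r')$. Write $\rho=|r-r'|$.

On the region $\rho>d(r)/2$, we bound the two terms separately by (3.8). Since $H=3\alpha$, the contribution to (2.2) is of order
$$m_\mu^2\int_0^td^{-4\alpha+2H-1}dr\le Ct^{2\alpha}m_\mu^2.$$
On the region $\theta\le\rho\le d(r)/2$, the bound (3.4) and its counterpart for $G$ give
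$$f_\mu(r',z)-f_\mu(r,z)=O\big([b(\rho)+(\rho/d)^{1/4}]\,\bar f_\mu(r,z)\big).$$
The first term contributes
$$|\bar f_\mu|_2^2\int_\theta^\infty b(\rho)^2\rho^{2H-2}d\rho=C\beta^2\theta^{-\eta}|\bar f_\mu|_2^2.$$
For the second, note that $\rho^{2H-3/2}\le\rho^{2\alpha-1}$ when $\rho\ge1$. So it contributes at most
$$Cm_\mu^2\int_0^td^{-1}\int_0^d\rho^{2\alpha-1}d\rho\,dr\le Ct^{2\alpha}m_\mu^2.$$
This proves (3.9).

By (3.3), the Fourier transform of $f-\mathcal UJ$ is bounded by $2A_{0,t}(y,x)/|\tau|$. Since $\iint_{|\tau|>1/\theta}S\,\tau^{-2}\le C\theta^{2H}$, we get $\|f_\mu-\mathcal UJ_\mu\|_{\theta,+}=O(\theta^Hm_\mu)$. By Lemma 3.3, $|\mathbf 1_{r<1}J_\mu|_1=O(m_\mu)$. Now (3.10) follows from (2.5). ∎

**Proposition 3.5.** *Assume* (H), *and let $t-s\le t_1$. Let $A^*_{s,t}$ be the kernel obtained after replacing the increments of $w$ outside $[s,t]$ by an independent copy. Then*
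$$A_{s,t}-EA_{s,t}=O\big(a(t-s)\bar p_{t-s}\big),\qquad A_{s,t}-A^*_{s,t}=O\big(b(t-s)\bar p_{t-s}\big).\tag{3.11}$$

*Proof.* Take $s=0$. For $t\le1$, the first bound follows from Lemma 3.1. For $t\ge1$, apply Lemma 3.4 with $\theta=1$ and $\mu$ a point mass. By (2.5), (3.5) and (3.7),
$$\|f\|_{\mathcal H}=O\big((\beta t^{1/4}+t^\alpha)\bar p_t\big).$$
The first bound now follows from (2.3) and (3.2).

For the second, apply the Poincaré inequality conditionally on the increments of $w$ in $[0,t]$. Both kernels have the same conditional expectation. By (2.4) and (3.8), the norm of the derivative with respect to the other increments is of order $\beta\bar p_t$ times the square root of
$$\int_{-\infty}^0\Big(\int_0^td(r')^{-2\alpha}(r'-r)^{H-3/2}dr'\Big)^2dr=Ct^{2\alpha}.$$
This integral is finite because $2\alpha<H$, and its dependence on $t$ follows by scaling. ∎

## 4. Moment estimates below the crossover time

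Define $c(t)=t^{-1}\log E\int Z_{0,t}(y,0)\,dy$.

**Theorem 4.1.** *Let $0<\delta<1$, $t_*=\beta^{-8+\delta}$ and $c=c(t_*)$. Then, for $0<t\le t_*$,*
$$A_{0,t}-P_t=O(a(t)\bar p_t),\qquad|EA_{0,t}-P_t|\le Cb(t)\bar p_t.\tag{4.1}$$
*The constants may depend on $\delta$. In particular,* (H) *holds with $t_1=t_*$.*

*Proof.* Let $\mathrm P(t_0)$ be the assertion that (4.1) holds for $t\le t_0$ with $c=c(t_0)$. Lemma 3.1 gives $\mathrm P(1)$. Comparing $\mathrm P(t_0)$ at $t=1$ with that lemma shows that $|c(t_0)|\le C\beta$.

We have $a(t_*)\le2\beta^{\min(\eta,\delta/4)}$. So there is an integer $k$, independent of $\beta$, such that $L=t_*^{1/k}$ satisfies $L^2a(t_*)\le1$ for small $\beta$. It suffices to show that $\mathrm P(t_0)$ implies $\mathrm P(t_1)$ when $t_1=Lt_0\le t_*$. There are only $k$ such steps, so the constants may deteriorate at each of them. We keep $c=c(t_0)$ until Step 3.

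*Step 1: the fluctuations.* Let $t_0\le t\le t_1$. Cut $[0,t]$ into $n\le L$ blocks of length $t_0$ and one shorter, possibly empty, block. On each block write $A=P+R_j$. Expanding the product gives
$$A_{0,t}-P_t=\sum_{I\ne\emptyset}T_I,$$
where $T_I$ has the factor $R_j$ for $j\in I$ and a heat kernel on the other blocks. By Lemma 2.1 and Minkowski's inequality,
$$\|T_I\|_q\le C(C_qa(t_0))^{|I|}\bar p_t.$$
Here we used that a convolution of heat kernels with total time in $[t,\kappa t]$ is at most $\sqrt\kappa\,p_{\kappa t}$. Summing over $I$, we obtain $A_{0,t}-P_t=O(La(t_0)\bar p_t)$.

Since $La(t_0)\le1/L\le(t/t_1)^{1/4}$, condition (H) holds up to time $t_1$. By Proposition 3.5,
$$A_{0,t}-EA_{0,t}=O(a(t)\bar p_t)\qquad\text{for }t\le t_1.$$

*Step 2: the mean.* The kernel $e=EA_{0,t_0}-P_{t_0}$ is an even function of $x-y$, bounded by $Cb(t_0)\bar p_{t_0}$. It has integral zero, by the choice of $c$. For $t\ge2t_0$, Taylor's formula gives
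$$|p_{t-t_0}*e|(x)\le\int_0^1\!\!\int z^2|e(z)|\,|p''_{t-t_0}(x-\vartheta z)|\,dz\,d\vartheta\le C\frac{t_0}t\,b(t_0)\,\bar p_t(x).$$
For $t<2t_0$ the final bound is immediate. The short block contributes at most $Cb(t_0)\bar p_t$. Hence the terms with $|I|=1$ have total mean at most $Cb(t_0)\bar p_t$ in absolute value.

Now let $|I|\ge2$, and let $j$ be the latest block in $I$. Let $\mathcal F$ be generated by the increments of $w$ before that block. The earlier factors are $\mathcal F$-measurable, while the resampled kernel $A^*$ of block $j$ is independent of $\mathcal F$. By (3.11) and $\mathrm P(t_0)$, the $L^2$ norm of $E[R_j|\mathcal F]$ is at most $Cb(t_0)$ times the Gaussian weight of the block. The Cauchy–Schwarz inequality and Lemma 2.1 give
$$|ET_I|\le Cb(t_0)(Ca(t_0))^{|I|-1}\bar p_t.$$
The sum over these $I$ is at most $Cb(t_0)L^2a(t_0)\bar p_t\le Cb(t_0)\bar p_t$. Thus (4.1) holds for $t\le t_1$ with $c=c(t_0)$.

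*Step 3: the new constant.* Integrating the bound on the mean at time $t_1$ gives $|c(t_1)-c(t_0)|\,t_1\le Cb(t_1)$. Replacing $c(t_0)$ by $c(t_1)$ therefore multiplies $A_{0,t}$ by $1+O(b(t_1)t/t_1)=1+O(b(t))$. This proves $\mathrm P(t_1)$. ∎

## 5. The effective white noise

Let $\omega=\omega(H)>0$ be the exponent in Lemma A.1, and set
$$\gamma=\min\Big(\frac\eta{10},\frac1{30},\frac\omega{23}\Big),\qquad\lambda=\beta^\gamma,\qquad\ell=\lambda^4\beta^{-8}.$$
Then $\beta^2\ell^{1/4}=\lambda$, $b(\ell)\le\lambda^{10}$ and $a(\ell)\le2\lambda$. From now on $0<\delta<\gamma$ and $c=c(t_*)$, as in Theorem 4.1.

We first work on the block $[0,\ell]$, so that $t=\ell$ in the notation of Section 3. Define the centered kernels
$$N=A_{0,\ell}-EA_{0,\ell}-\beta^2V(f_0),\qquad N'=\mathcal Z_{0,\ell}-P_\ell-\sigma\beta^2\zeta(f_0).$$

**Proposition 5.1.** *For every finite signed measure $\mu$,*
$$\|N_\mu\|_2+\|N'_\mu\|_2\le C\lambda^{\eta/12}\beta^2|\bar f_\mu|_2+C\lambda^9m_\mu,\tag{5.1}$$
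$$\|(\mathcal Z_{0,\ell}-P_\ell)_\mu\|_2\le C\beta^2|\bar f_\mu|_2.\tag{5.2}$$
*In (5.2) one may take any $\kappa\ge1$.*

*Proof.* The bounds for $N'$ and $\mathcal Z$ follow from (2.6), (2.7), the Itô isometry and Minkowski's inequality. For $N$ we apply (2.3) to
$$DN_\mu=\beta\big(f_\mu-\beta\,\mathcal U(f_{0,\mu}\psi)\big),$$
splitting the frequencies at $\theta=\lambda^{-1/4}$.

For the low frequencies we estimate the two terms separately. The first is covered by (3.9). For the second, $E|\widehat{\varphi\psi}|^2$ is a multiple of $|\hat\varphi|^2*\Sigma$. So Young's inequality and (2.5) give
$$E\|\mathcal U(\varphi\psi)\|^2_{\theta,-}\le C|\varphi|_2^2\,|\Sigma|_2\,|\Sigma\mathbf 1_{|\tau|\le1/\theta}|_2\le C\theta^{-3\eta/4}|\varphi|_2^2.$$

For the high frequencies we use (3.10). On $\{r>1\}$, the estimate (3.6) and the bound $G-G_0=O(\lambda\bar p_{\ell-r})$ give
$$J_\mu-\beta f_{0,\mu}\psi=O\big((\beta\lambda^{3/16}+r^{-1/4})\bar f_\mu\big).$$
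Also $|\mathbf 1_{r<1}f_{0,\mu}\psi|_1=O(m_\mu)$. Using (2.5) and (3.7), we conclude that
$$\|N_\mu\|_2\le C\beta^2\big(\theta^{-3\eta/8}+\theta^H\lambda^{3/16}\big)|\bar f_\mu|_2+C\theta^Hb(\ell)m_\mu.$$
Since $\theta^H\le\lambda^{-3/32}$, this implies (5.1). ∎

**Proposition 5.2.** *There is a coupling of $W$ with a white noise $\zeta$ on $[0,\ell]\times\mathbb R$ such that, for all $x$ and all $|y|\le\lambda^{-4}\sqrt\ell$,*
$$\beta^2\|V(f_0)-\sigma\zeta(f_0)\|_4\le C\lambda^6\,\bar p_\ell(x-y).$$

*Proof.* Let $n=\lceil\lambda^{-20}\rceil$ and $R=\sqrt\ell/n$. Then $R\ge\beta^{-3}$ for small $\beta$. Cover $[0,\ell]\times\{|z|\le2\lambda^{-4}\sqrt\ell\}$ by a grid of at most $C\lambda^{-64}$ cells of size $R^2\times R$. Let $\Pi$ be the orthogonal projection onto the span of their indicators. We claim that
$$|f_0-\Pi f_0|_2\le C\lambda^5\ell^{1/4}\bar p_\ell(x-y).\tag{5.3}$$
There are three regions to consider.

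- The strips $d(r)\le\ell/n$ contribute at most $C(\ell/n)^{1/4}\bar p_\ell(x-y)$.
- On every other cell, the oscillation of $f_0$ is at most $CRd^{-1/2}\le Cn^{-1/2}$ times $\bar p_r(z-y)\bar p_{\ell-r}(x-z)$.
- Outside the cells, $p_r(z-y)\le Ce^{-\lambda^{-8}/4}p_{2r}(z-y)$.

This proves (5.3).

Let $Y$ be the vector of the variables $\sigma^{-1}R^{-3/2}V(\mathbf 1_{\text{cell}})$. By Lemma A.1, it can be coupled with a standard Gaussian vector $Y'$ so that
$$\big\|\,|Y-Y'|\,\big\|_4\le C\lambda^{-64}\beta^{3\omega}\le C\lambda^5.$$
Using additional independent randomness, we extend this to a coupling of $W$ with a white noise whose cell integrals are $R^{3/2}Y'$. Then
$$\|V(\Pi f_0)-\sigma\zeta(\Pi f_0)\|_4\le C\lambda^5|f_0|_2.$$
Both $V$ and $\zeta$ are bounded maps from $L^2(\mathbb R^2)$ to $L^4(\Omega)$. So (5.3) and $\beta^2\ell^{1/4}=\lambda$ complete the proof. ∎

**Theorem 5.3.** *There is a coupling of $W$ with a white noise $\zeta$ on $\mathbb R^2$ such that*
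$$\|A_{s,t}(y,x)-\mathcal Z_{s,t}(y,x)\|_2\le C\lambda^{\eta/12}\,\bar p_{t-s}(x-y)\tag{5.4}$$
*for all $s,t\in\ell\mathbb Z$ with $0<t-s\le t_*$, all $|y|\le\frac12\lambda^{-2}\beta^{-4}$ and all $x$.*

*Proof.* Put $s_j=j\ell$. Let $W^j$ be the noise built from the increments of $w$ in $[s_j,s_{j+1}]$ and from an independent copy $w^j$ elsewhere. The noises $W^j$ are independent. On each block, construct $\zeta$ from $W^j$ by Proposition 5.2, using a fresh auxiliary variable. The result is a white noise on $\mathbb R^2$.

Let $\mathcal G_j$ be generated by the increments of $w$ before $s_j$, together with the copies and auxiliary variables of the blocks $i<j$. Write $A_j,\mathcal Z_j$ for the kernels of block $j$. Let $A_j^*,V_j,N_j$ be the objects computed from $W^j$ on that block, and let $N_j'$ be computed from $\zeta$. Then $A_j-\mathcal Z_j=N_j-N_j'+e_j$, where
$$e_j=(A_j-A_j^*)+(EA_j-P_\ell)+\beta^2(V_j-\sigma\zeta)(f_0).$$
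By (3.11), (4.1) and Proposition 5.2,
$$\|e_j(z,z')\|_4\le C\lambda^6\bar p_\ell(z'-z)\qquad\text{for }|z|\le\lambda^{-2}\beta^{-4}.$$
For all $z$, the same bound holds without the factor $\lambda^6$. The kernels $N_j$, $N_j'$ and $\mathcal Z_j-P_\ell$ are centered, $\mathcal G_{j+1}$-measurable and independent of $\mathcal G_j$.

Take $s=0$ and fix $y$. Put $\Delta_j=A_{0,s_j}-\mathcal Z_{0,s_j}$. For $s_n\le t_*$, which implies $n\le\lambda^{-4}$, telescoping gives
$$\Delta_n=\sum_{j<n}\Big[\Delta_j(\mathcal Z_j-P_\ell)+A_{0,s_j}(N_j-N_j')+A_{0,s_j}e_j\Big]P_{s_n-s_{j+1}}.\tag{5.5}$$
We estimate the three sums at $(y,x)$.

For the third sum, Hölder's inequality and Theorem 4.1 give the $L^2$ bound
$$Cn\big(\lambda^6+e^{-\lambda^{-4}/C}\big)\bar p_{s_n}\le C\lambda^2\bar p_{s_n}.$$
The exponential accounts for the intermediate points $|z|>\lambda^{-2}\beta^{-4}$, which lie at distance at least $\frac12\lambda^{-2}\sqrt{s_n}$ from $y$.

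The terms of the second sum are orthogonal. Conditionally on $\mathcal G_j$, we apply (5.1) to the measure
$$\mu(dz,dz')=A_{0,s_j}(y,z)\,p_{s_n-s_{j+1}}(x-z')\,dz\,dz',$$
where $A_{0,0}$ and $p_0$ are point masses. By Minkowski's inequality, the square of the $L^2$ norm of the sum is at most
$$C\lambda^{\eta/6}\beta^4\int_0^{s_n}\!\!\int\bar p_r(z-y)^2\,\bar p_{s_n-r}(x-z)^2\,dz\,dr+Cn\lambda^{18}\bar p_{s_n}^2\le C\lambda^{\eta/6}\bar p_{s_n}^2.$$

Now fix $\kappa$ large enough for these two bounds and for (4.1). Let $\Theta$ be the supremum of $\|\Delta_n(y,x)\|_2/p_{\kappa s_n}(x-y)$ over $x$ and $0<s_n\le t_*$. It is finite by (4.1) and (2.7). The terms of the first sum are also orthogonal. The preceding calculation, with (5.2) in place of (5.1), bounds this sum by $C\beta^2t_*^{1/4}\Theta\,p_{\kappa s_n}$, with the same $\kappa$. Hence
$$\Theta\le C\beta^{\delta/4}\Theta+C\lambda^{\eta/12},$$
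which gives (5.4) for small $\beta$. ∎

## 6. Validation of the KPZ approximation

We can now prove the main result. For an initial condition $u_0$, let $u$ be given by (1.2), and let $v(t,x)=\int u_0(y)\mathcal Z_{0,t}(y,x)dy$ be the solution of (1.3).

**Theorem 6.1.** *Suppose that $0<H<3/8$ and that* (Q) *holds. There is $\delta=\delta(H)>0$ with the following property. Put $t_*=\beta^{-8+\delta}$ and $c_\beta=c(t_*)$. For all small $\beta$, the noises $W$ and $\zeta$ can be coupled so that, with probability at least $1-\beta^\delta$, both of the following hold.*

(i) *For all $|s|,|t|\le\beta^{-8-\delta}$ with $t-s\ge t_*$, and all $|x|,|y|\le\beta^{-4-\delta}$,*
$$|\log Z_{s,t}(y,x)-c_\beta(t-s)-\log\mathcal Z_{s,t}(y,x)|\le\beta^\delta.$$

(ii) *For all measurable $u_0$ with $\beta\le u_0\le1/\beta$, all $t_*\le t\le\beta^{-8-\delta}$ and all $|x|\le\beta^{-4-\delta}$,*
$$|\log u(t,x)-c_\beta t-\log v(t,x)|\le\beta^\delta.$$

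*Proof.* We use the coupling of Theorem 5.3. We measure time in units of $\beta^{-8}$ and space in units of $\beta^{-4}$, and rescale the kernels as densities. Then $\mathcal Z$ has noise strength $\sigma$, the block length is $\lambda^4$, and $t_*=1/M$ with $M=\beta^{-\delta}$.

Take $\delta$ much smaller than $\gamma$. Choose $h\in\lambda^4\mathbb N$ with $M^{-40}\le h\le2M^{-40}$, and put $\Lambda=1/h$. By Theorem 4.1 and (2.7), for $t-s\le3h$ both $A-P$ and $\mathcal Z-P$ are
$$O\big(h^{1/4}((t-s)/h)^\alpha\,\bar p_{t-s}\big).\tag{6.1}$$

*Step 1: bounds on short intervals.* We claim that, with probability at least $1-Ch$, the following hold for all $|s|,|t|\le2M$ and $|x|,|y|\le\Lambda$:
$$|A_{s,t}-P_{t-s}|\le h^{1/5}\bar p_{t-s}\qquad\text{if }h\le t-s\le2h,\tag{6.2}$$
$$|\mathcal Z_{s,t}/P_{t-s}-1|\le(t-s)^{1/5}\qquad\text{if }h\le t-s\le2/M,\tag{6.3}$$
$$|A_{s,s+h}-\mathcal Z_{s,s+h}|\le h^3\bar p_h\qquad\text{if }s\in h\mathbb Z.\tag{6.4}$$

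Call a *$\theta$-box* a set of points $(s,y,t,x)$ which has sides $\theta/10$ in time and $\sqrt\theta/10$ in space, and which meets $\{\theta\le t-s\le2\theta\}$. By (6.1), Lemma 3.2 and Kolmogorov's criterion, the supremum of $|A-P|/\bar p$ over an $h$-box is $O(h^{1/4})$. Only polynomially many boxes in $1/h$ are needed. So Markov's inequality with a high moment proves (6.2).

In the same way, the supremum of $|\mathcal Z/P-1|$ over a $\theta$-box near the origin is $O(\theta^{1/4})$ for $\theta\le1$. The region in (6.3) is covered by polynomially many translated and sheared copies of such boxes, with $\theta$ dyadic. This proves (6.3), since $\theta\le2/M$ and $h$ is comparable to a fixed power of $1/M$.

For (6.4), fix $q=3/\alpha$ and a square of side $\sqrt h/10$ in $(y,x)$. Divide $A_{s,s+h}-\mathcal Z_{s,s+h}$ by the Gaussian weight at the center of the square. Interpolating between (5.4) and the $L^{2q}$ bound (6.1) bounds its $L^q$ norm by $C\lambda^{\eta/(12q)}$. By Lemma 3.2, its increments over a distance $\sqrt\rho$ are $O((\rho/h)^\alpha)$. Hence they are also at most $C\lambda^{\eta/(24q)}(\rho/h)^{\alpha/2}$ in $L^q$.

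As $q\alpha>2$, Kolmogorov's criterion bounds the expected supremum over the square by $C\lambda^{\eta/(24q)}$. There are at most $h^{-5}$ choices of $s$ and of the square. Thus (6.4) fails with probability at most $Ch^{-8}\lambda^{\eta/(24q)}$. This is at most $h$ once $\delta$ is small enough, depending only on $H$. We fix such a $\delta$.

*Step 2: restriction to a window.* Let $|s|,|t|,|x|\le M$, $t-s\ge1/M$ and $|y|\le\Lambda$. Cut $[s,t]$ at the points of $h\mathbb Z\cap[s+h,t-h]$. This gives $n\le2M\Lambda$ blocks. The two outer blocks have lengths in $[h,2h)$, and the inner ones have length $h$.

Let $\chi$ be multiplication by $\mathbf 1_{[-\Lambda,\Lambda]}$. Let $\hat A$ and $\hat{\mathcal Z}$ be the products over the blocks of the kernels $\chi A_j\chi$ and $\chi\mathcal Z_j\chi$. We claim that, with probability at least $1-h$, for all such points
$$0\le A_{s,t}-\hat A\le e^{-\Lambda},\qquad0\le\mathcal Z_{s,t}-\hat{\mathcal Z}\le e^{-\Lambda},\qquad\int_{|y|>\Lambda}(A_{s,t}+\mathcal Z_{s,t})\,dy\le e^{-\Lambda}.\tag{6.5}$$
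By continuity and Fatou's lemma, it is enough to consider rational points.

Fix the first and last cutting times, and restrict $y$ and $x$ to intervals of length $\sqrt h$. Replace each outer kernel by its supremum over the free endpoint. By Kolmogorov's criterion this supremum is $O(\bar p_h)$, and it depends on the noise in a time interval disjoint from the other blocks.

The difference $A_{s,t}-\hat A$ only involves paths which are outside $[-\Lambda,\Lambda]$ at some cutting time. Such a point is at distance at least $\Lambda/2$ from $x$. By Lemma 2.1, the expected supremum of the difference is at most
$$C^ne^{-\Lambda^2/(CM)}\le e^{-3\Lambda}.$$
The same argument applies to $\mathcal Z$, with independence in place of Lemma 2.1, and to the integral over $|y|>\Lambda$. Markov's inequality and a union bound give (6.5).

From now on we work on the event where (6.2)–(6.5) hold.

*Step 3: comparison on groups of blocks.* Put $m=\lceil M^4\rceil$, and collect the blocks into consecutive groups of between $m$ and $2m$ blocks. For each block,
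$$|\chi A_j\chi-\chi\mathcal Z_j\chi|\le\epsilon_j\bar p,$$
where $\epsilon_j=h^3$ for the inner blocks and $\epsilon_j=Ch^{1/5}$ for the two outer ones. Hence $\sum_j\epsilon_j\le Ch^{1/5}$.

Consider group $i$, of length $\theta\in[mh,4mh]$. Let $\hat A^i$ and $\hat{\mathcal Z}^i$ be the truncated products over this group, and let $\epsilon^i$ be the sum of its $\epsilon_j$. Since $mh^{1/5}\le1$, expanding the product and using (6.3) gives
$$|\hat A^i-\hat{\mathcal Z}^i|\le C\sum_{I\ne\emptyset}\Big(\prod_{j\in I}\epsilon_j\Big)\,p_{\theta+(\kappa-1)\theta_I}.$$
Here $I$ runs over sets of blocks of the group, and $\theta_I\le2h|I|$ is their total length.

If the displacement $z$ satisfies $|z|\le m\sqrt h$, then
$$p_{\theta+(\kappa-1)\theta_I}(z)\le e^{\kappa\theta_Iz^2/2\theta^2}p_\theta(z)\le e^{\kappa|I|}p_\theta(z).$$
If $|z|>m\sqrt h$, the left side is at most $Cp_{\kappa\theta}(z)\le Ce^{-m/C}p_{2\kappa\theta}(z)$.

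Let $\mathcal Z^i$ be the untruncated kernel of the group. By (6.3), $P_\theta\le2\mathcal Z^i$ in the window. Therefore
$$|\hat A^i-\hat{\mathcal Z}^i|\le Y^i:=\chi\big(C\epsilon^i\mathcal Z^i+e^{-m/C}\bar p_\theta\big)\chi.\tag{6.6}$$

*Step 4: comparison on the whole interval.* All the kernels are nonnegative, and $\hat{\mathcal Z}^i\le\chi\mathcal Z^i\chi$. So (6.6) implies
$$|\hat A-\hat{\mathcal Z}|\le\prod_i(\chi\mathcal Z^i\chi+Y^i)-\prod_i\chi\mathcal Z^i\chi.$$
Expand the right side. The terms with no factor $e^{-m/C}\bar p$ add up to at most
$$\Big(\prod_i(1+C\epsilon^i)-1\Big)\mathcal Z_{s,t}\le Ch^{1/5}\mathcal Z_{s,t}.$$

A term with $k\ge1$ such factors contains at most $k+1$ runs of kernels $\chi\mathcal Z^i\chi$. Cut each run, at endpoints of groups, into pieces of length in $[1/M,2/M]$ and at most one shorter piece. There are at most $2M^2+k+1$ pieces, and by (6.3) each is bounded by twice a heat kernel. These terms therefore add up to at most
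$$C\,2^{2M^2}\sum_{k\ge1}\big(2ne^{-m/C}\big)^k\,\bar p_{t-s}\le e^{-M^4/C'}.$$
Together with (6.5), this gives
$$|A_{s,t}(y,x)-\mathcal Z_{s,t}(y,x)|\le Ch^{1/5}\mathcal Z_{s,t}(y,x)+e^{-M^4/C}.\tag{6.7}$$

It remains to bound $\mathcal Z$ from below when $|y|\le M$. Cut $[s,t]$ into at most $2M^2$ equal pieces of length in $[1/M,2/M]$, and keep only the paths that lie in $[-\Lambda,\Lambda]$ at the cutting times. By (6.3),
$$\mathcal Z_{s,t}(y,x)\ge2^{-2M^2-1}p_{t-s}(x-y)\ge e^{-CM^3}.$$
Now (6.7) gives $|A_{s,t}/\mathcal Z_{s,t}-1|\le Ch^{1/5}\le CM^{-8}$, which proves (i).

For (ii), integrate (6.7) against $u_0$ over $|y|\le\Lambda$. The remaining part of the integral is controlled by (6.5), and the lower bound above gives $v\ge\beta e^{-CM^3}$. ∎

## 7. Tracy–Widom fluctuations and the directed landscape

Put $\varepsilon=\sigma^2\beta^4$ and
$$\mathfrak h^\beta(s,y;t,x)=\log\Big(\varepsilon^{-1}Z_{s/\varepsilon^2,\,t/\varepsilon^2}(y/\varepsilon,x/\varepsilon)\Big)-c_\beta\,\frac{t-s}{\varepsilon^2}.$$
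Let $\mathfrak h$ be the logarithm of the fundamental solution of (1.3) with noise strength $1$. This is the Cole–Hopf solution of the KPZ equation.

We use two known limits as $T\to\infty$. Amir, Corwin and Quastel [3] proved that $(T/2)^{-1/3}(\mathfrak h(0,0;T,0)+T/24)$ converges in law to the GUE Tracy–Widom distribution. Wu [25] proved that
$$(T/2)^{-1/3}\Big[\mathfrak h\big(Ts,2^{1/3}T^{2/3}y;\,Tt,2^{1/3}T^{2/3}x\big)+\frac{T(t-s)}{24}\Big]\tag{7.1}$$
converges in law, locally uniformly on $\{s<t\}$, to the directed landscape of Dauvergne, Ortmann and Virág [8].

**Theorem 7.1.** *Under the assumptions of Theorem 6.1, the following hold as $\beta\to0$.*

(i) *The field $\mathfrak h^\beta$ converges in law to $\mathfrak h$, locally uniformly on $\{s<t\}$.*

(ii) *Let $T=T(\beta)\to\infty$ with $T=O(\beta^{-\delta/2})$. Then the field (7.1), with $\mathfrak h^\beta$ in place of $\mathfrak h$, converges in law to the directed landscape, locally uniformly.*

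(iii) *If $\beta^8t\to\infty$ and $t\le\beta^{-8-\delta/2}$, then (1.6) converges in law to the GUE Tracy–Widom distribution.*

*Proof.* By scaling, $\log(\varepsilon^{-1}\mathcal Z_{s/\varepsilon^2,t/\varepsilon^2}(y/\varepsilon,x/\varepsilon))$ has the law of $\mathfrak h$. In (i) and (ii), every compact set of arguments is mapped, for small $\beta$, into the region of Theorem 6.1(i). There the two fields differ by at most $\beta^\delta$, with probability tending to one. This proves (i), and (ii) follows from [25].

For (iii), take $T=\varepsilon^2t$. The numerator of (1.6) equals $\mathfrak h^\beta(0,0;T,0)+T/24+\frac12\log T$, and the denominator is $(T/2)^{1/3}$. The claim follows from Theorem 6.1 and [3]. ∎

**Remark 7.2.** Let $\dot W^0$ be fractional in time, with $H<3/8$, and white in space. Let $\varrho_\varepsilon=\varepsilon^{-1}\varrho(\cdot/\varepsilon)$ be a smooth, even, compactly supported mollifier, and take $Q=\varrho*\varrho$. By self-similarity, $\exp\mathfrak h^\beta$ has the law of the Feynman–Kac kernel of
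$$\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+\sigma^{-1/2}\varepsilon^{\frac34-2H}\,u\,(\varrho_\varepsilon*\dot W^0)-\varepsilon^{-2}c_\beta\,u.$$
So below the threshold $3/8$ of [14, 6], the mollified equation with this vanishing coupling constant converges to the heat equation with space–time white noise. This includes the range $H\le1/4$, where the equation with the unmollified noise is critical or supercritical by scaling.

## Appendix

**Lemma A.1.** *There is $\omega=\omega(H)>0$ with the following property. Let $R\ge1$, and let $\mathsf c_1,\dots,\mathsf c_n$ be translates of $[0,R^2]\times[0,R]$ with disjoint interiors. Put $Y_i=\sigma^{-1}R^{-3/2}V(\mathbf 1_{\mathsf c_i})$. Then $Y$ can be coupled with a standard Gaussian vector $Y'$ so that $\|\,|Y-Y'|\,\|_4\le CnR^{-\omega}$.*

*Proof.* The exponents $\omega_i>0$ below depend only on $H$.

*Covariances.* Let $\Psi$ be the covariance function of $\psi$, so that $\sigma^2=\frac12|\Psi|_2^2$. We have
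$$\int\Sigma^2dk\le C\min\big(|\tau|^{1/2-4H},|\tau|^{-2-4H}\big),\qquad\int\Sigma^2d\tau=C|k|^{2-8H}\hat Q(k)^2.$$
Hence the integral of $\Sigma^2$ outside the set $\{\epsilon\le|\tau|\le1/\epsilon,\ |k|\le1/\epsilon\}$ is at most $C\epsilon^{\omega_1}$. Within distance $\epsilon/2$ of this set, $\Sigma$ is Lipschitz with a constant polynomial in $1/\epsilon$. Choosing $\epsilon$ to be a small power of $|\xi|$, we get
$$|\Sigma(\cdot+\xi)-\Sigma|_2^2\le C|\xi|^{\omega_2}\qquad\text{for }|\xi|\le1.$$
By Plancherel's identity, the left side is a multiple of $\int\Psi(z)^2|e^{i\xi\cdot z}-1|^2dz$, where $z\in\mathbb R^2$. Averaging over $|\xi|\le R^{-1/2}$ gives $\int_{|z|\ge\sqrt R}\Psi^2\le CR^{-\omega_2/2}$. Now
$$EY_iY_j=\frac1{2\sigma^2}\int\Psi(z)^2\,\frac{|\mathsf c_i\cap(\mathsf c_j+z)|}{R^3}\,dz.$$
The fraction lies in $[0,1]$, and it is within $2R^{-1/2}$ of $\delta_{ij}$ for $|z|\le\sqrt R$. Hence $|EY_iY_j-\delta_{ij}|\le CR^{-\omega_3}$.

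*Contractions.* Each $Y_i$ is a double Wiener integral. Its kernel $h_i$, viewed as an operator on $\mathcal H$, has bounded Hilbert–Schmidt norm. Its operator norm is
$$\|h_i\|_{\rm op}=\frac1{2\sigma R^{3/2}}\sup\big\{\|\mathcal U\varphi\|_{\mathcal H}^2:\ \operatorname{supp}\varphi\subset\mathsf c_i,\ |\varphi|_2=1\big\}.$$
Such a function $\varphi$ satisfies $|\hat\varphi|^2\le R^3$. Choose $p>2$ with $\Sigma\in L^p$. Hölder's inequality gives $\|h_i\|_{\rm op}\le CR^{3/p-3/2}$. Consequently
$$\operatorname{Var}\big(\tfrac12\langle DY_i,DY_j\rangle_{\mathcal H}\big)\le8\|h_i\|_{\rm op}^2\|h_j\|_{\rm HS}^2\le CR^{-\omega_4}.$$

*Conclusion.* By Theorem 3.5 of [19], the Wasserstein-1 distance from a vector $Y$ in the second chaos to the standard Gaussian law is at most
$$\Big(\sum_{i,j}E\big(\delta_{ij}-\tfrac12\langle DY_i,DY_j\rangle_{\mathcal H}\big)^2\Big)^{1/2}.$$
Since $\frac12E\langle DY_i,DY_j\rangle_{\mathcal H}=EY_iY_j$, this is at most $CnR^{-\omega_5}$. Take an optimal coupling. Hypercontractivity gives $\|\,|Y-Y'|\,\|_8\le C\sqrt n$. Interpolation between $L^1$ and $L^8$ proves the lemma with $\omega=\omega_5/7$. ∎
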